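\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Nc}{\mathcal N}
\newcommand{\hg}{\mathfrak h}
\newcommand{\eg}{\mathfrak e}
\newcommand{\Hs}{\mathsf H}
\newcommand{\Es}{\mathsf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathbf e}
\newcommand{\tn}{\widetilde\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title[The MHD-Maxwell interface in the de Hoffmann--Teller frame]
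{Stability of the linearized MHD-Maxwell interface via the de Hoffmann--Teller frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $H^1_{\tan}$ a priori estimate of Catania, D'Abbicco and Secchi for the linearized interface between an ideal compressible plasma and a vacuum governed by the Maxwell equations.

Earlier proofs measure the energy in the rest frame of the plasma. The vacuum electric field then produces a boundary term of top order and indefinite sign, which has to be transformed and absorbed. We use instead the frame, sliding along the magnetic field, in which the unperturbed electric field vanishes on the interface. There this term is absent: up to undifferentiated terms in the front, the boundary conditions are three algebraic relations which conserve the energy. The smallness of the electric field serves only to make the energy positive, and can be replaced by two explicit inequalities.
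\end{abstract}

\maketitle

\section{Introduction}

A magnetically confined plasma is commonly modeled as a perfectly conducting fluid, separated from a vacuum by a free surface to which the magnetic field is tangent \cite{BFKK}. The classical model drops the displacement current in vacuum. For that model, when the magnetic fields on the two sides are nowhere collinear, Trakhinin \cite{T10} estimated the solutions of the linearized problem, and Secchi and Trakhinin \cite{ST13,ST14} proved well-posedness.

If the full Maxwell system is retained, a strong vacuum electric field can make the problem ill-posed \cite{T12,MT}. For a weak field, Catania, D'Abbicco and Secchi \cite[Theorem 4.1]{CDS} proved an a priori estimate for the linearized problem with variable coefficients, whichever way the interface moves. Related estimates for an expanding plasma are due to Trakhinin \cite{T12} in the relativistic case and to Mandrik and Trakhinin \cite{MT}. Our purpose is to give a simpler proof of the theorem of \cite{CDS}, which is Theorem~\ref{main} below.

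The proofs in \cite{T12,CDS,MT} symmetrize the Maxwell equations by means of the plasma velocity. This leaves a boundary integral of top order and indefinite sign, proportional to the electric field. One integrates it by parts along the boundary with the help of Amp\`ere's law, converts the result into volume integrals, and absorbs these in the energy. The recent work of Secchi, Trakhinin and Wang \cite{STW} on the relativistic problem also proceeds by cancellation and absorption, and makes the absorption quantitative. We choose the energy so that this integral does not occur.

To explain the choice, let us recall the equations. In the plasma region $x_1>\varphi(t,x')$, where $x'=(x_2,x_3)$, the velocity $v$, the magnetic field $H$, the entropy $S$ and the total pressure $q=p+\frac12|H|^2$ satisfy $\dv H=0$ and
\begin{equation*}
\begin{aligned}
&\frac{\rho_p}{\rho}\frac{dp}{dt}+\dv v=0,
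&&\rho\frac{dv}{dt}-(H\cdot\nabla)H+\nabla q=0,\\
&\frac{dH}{dt}-(H\cdot\nabla)v+H\dv v=0,\qquad
&&\frac{dS}{dt}=0 .
\end{aligned}
\end{equation*}
Here $d/dt=\p_t+v\cdot\nabla$, and $\rho=\rho(p,S)$ is a smooth equation of state. In the vacuum region $x_1<\varphi(t,x')$ the fields $\Hc,\Ec$ are divergence free and
\[
\ep\p_t\Hc+\nabla\times\Ec=0,\qquad \ep\p_t\Ec-\nabla\times\Hc=0,
\]
where $\ep>0$ is a fixed parameter. On the interface, with $N=(1,-\p_2\varphi,-\p_3\varphi)$,
\[
\p_t\varphi=v\cdot N,\quad q=\tfrac12(|\Hc|^2-|\Ec|^2),\quad
N\times\Ec=\ep\,\p_t\varphi\,\Hc,\quad H\cdot N=\Hc\cdot N=0 .
\]
These conditions make both $\Ec+\ep v\times\Hc$ and $H\times\Hc$ normal to the interface. So, if $H\times\Hc\ne0$, there is a unique $\lambda$ such that
\[
\Ec+\ep(v-\lambda H)\times\Hc=0 .
\]
An observer with velocity $v-\lambda H$ stays on the interface and sees no electric field on either side. In shock theory such a frame is named after de Hoffmann and Teller \cite{dHT}. We use the energy measured by this observer.

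The two symmetrizations which produce this energy are due to Trakhinin. The one for the Maxwell equations is from \cite{T12}. The one for MHD, which adds a multiple of the cross helicity to the energy, was introduced in \cite{T05} to cancel the velocity jump across a current-vortex sheet. What appears to be new is their joint use to cancel the electric field. We derive both from short vector identities, so that no symmetrizing matrices have to be multiplied out. The remaining boundary terms are of lower order. As in \cite{ST13,CDS}, they are handled by solving for the gradient of the front and passing to a volume integral; here this takes a single inequality. No separate $L^2$ estimate and no extension beyond the final time are needed.

Section~\ref{lin} formulates the linearized problem and Section~\ref{fs} fixes the norms. The result is stated in Section~\ref{res} and proved in Section~\ref{proof}. Appendix~\ref{app}, which the proof does not use, discusses two of the assumptions.

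\section{The linearized problem}\label{lin}

\subsection{Basic state}
Let $Q_T^\pm=(-\infty,T]\times\{x\in\R^3:\pm x_1>0\}$, and let $\omega_T$ be their common boundary $x_1=0$. We write $\p_0=\p_t$, and $\e_1,\e_2,\e_3$ for the standard basis. As in \cite{CDS}, the basic state $\hat U=(\hat q,\hat v,\hat H,\hat S)$, $\hat\Wc=(\hat\Hc,\hat\Ec)$, $\hat\varphi$ is sufficiently smooth, with
\begin{equation}\label{kappa}
\|(\hat U,\p_1\hat U)\|_{W^{2,\infty}(Q_T^+)}+\|\hat\Wc\|_{W^{2,\infty}(Q_T^-)}
+\|\hat\varphi\|_{W^{3,\infty}(\omega_T)}\le\kappa,
\end{equation}
and $\hat\rho\ge\rho_0>0$, $\hat\rho_p\ge\rho_1>0$. Perturbations will vanish for $t<0$, so only the times $0\le t\le T$ matter. Beyond \eqref{kappa}, the only smoothness we use is
\begin{equation}\label{kappa1}
\kappa':=\|\p_1\hat\Wc\|_{W^{2,\infty}(\omega_T)}<\infty .
\end{equation}
This quantity will not enter the constant in the estimate.

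The interface is flattened by the map $x\mapsto(x_1+\hat\Psi,x')$. Any lifting $\hat\Psi$ of $\hat\varphi$ with the following properties will do, in particular that of \cite{CDS}:
\[
\|\nabla_{t,x}\hat\Psi\|_{W^{2,\infty}}\le C(\kappa),\qquad J:=1+\p_1\hat\Psi\ge\tfrac12,\qquad
\hat\Psi=\hat\varphi,\ \ \p_1\hat\Psi=0\ \text{ on }\omega_T .
\]
Let $G$ be the Jacobian matrix of this map, and let $\eta=JG^{-1}$:
\[
G=\begin{pmatrix}J&\p_2\hat\Psi&\p_3\hat\Psi\\0&1&0\\0&0&1\end{pmatrix},\qquad
\eta=\begin{pmatrix}1&-\p_2\hat\Psi&-\p_3\hat\Psi\\0&J&0\\0&0&J\end{pmatrix}.
\]
The first row of $\eta$ is denoted by $\hat N$. To $U=(q,v,H,S)$ and $\Wc=(\Hc,\Ec)$ we associate
\begin{gather*}
u=\eta v,\qquad h=\eta H,\qquad \Uc=(q,u,h,S),\qquad \hg=\eta\Hc,\qquad \eg=\eta\Ec,\\
\Hs=G^T(\Hc-\ep\,\p_t\hat\Psi\,\e_1\times\Ec),\qquad
\Es=G^T(\Ec+\ep\,\p_t\hat\Psi\,\e_1\times\Hc).
\end{gather*}
A hat indicates the same quantity formed with the basic state. On $\omega_T$ we assume
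\begin{gather}
\p_t\hat\varphi=\hat u_1,\qquad \hat h_1=\hat\hg_1=0,\qquad \hat\Es_2=\hat\Es_3=0,\label{basic1}\\
\ep\p_t\hat\hg+\nabla\times\hat\Es=0,\qquad \dv\hat\hg=0.\label{basic2}
\end{gather}
The other conditions on the basic state in \cite[Section 2.1]{CDS} serve to derive the problem below and will not be used.

\subsection{Linearized equations}
Put $\tn=G^{-T}\nabla$. For every vector field $y$ and scalar $q$,
\begin{equation}\label{piola}
J\,\tn\cdot y=\dv(\eta y),\qquad J\,y\cdot\tn q=\eta y\cdot\nabla q .
\end{equation}
The derivatives along the flow and along the magnetic field are
\[
\Dc=\p_t+(\hat v-\p_t\hat\Psi\,\e_1)\cdot\tn,\qquad \Bc=\hat H\cdot\tn .
\]
With $k=\hat\rho_p/\hat\rho$ and the linear maps
\[
p(U)=q-\hat H\cdot H,\qquad b(U)=H-k\,p(U)\hat H,
\]
the principal part $\PP=(\PP_q,\PP_v,\PP_H,\PP_S)$ of the linearized MHD operator is
\begin{equation*}
\begin{aligned}
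\PP_qU&=k\,p(\Dc U)+\tn\cdot v,\qquad&\PP_vU&=\hat\rho\,\Dc v-\Bc H+\tn q,\\
\PP_HU&=b(\Dc U)-\Bc v,&\PP_SU&=\Dc S .
\end{aligned}
\end{equation*}
The problem studied in \cite[Sections 2.4, 2.5]{CDS} is
\begin{subequations}\label{P}
\begin{align}
&\PP U+\hat{\mathcal C}U=F&&\text{in }Q_T^+,\label{Pa}\\
&\ep\p_t\hg+\nabla\times\Es=0,\qquad\ep\p_t\eg-\nabla\times\Hs=0&&\text{in }Q_T^-,\label{Pb}\\
&u_1=\p_t\varphi+\hat v_2\p_2\varphi+\hat v_3\p_3\varphi-\varphi\,\p_1\hat u_1&&\text{on }\omega_T,\label{Pc}\\
&q=\hat\Hc\cdot\Hc-\hat\Ec\cdot\Ec-[\p_1\hat q]\varphi&&\text{on }\omega_T,\label{Pd}\\
&\Es_2=\ep\p_t(\varphi\hat\Hc_3)-\p_2(\varphi\hat\Ec_1)&&\text{on }\omega_T,\label{Pe}\\
&\Es_3=-\ep\p_t(\varphi\hat\Hc_2)-\p_3(\varphi\hat\Ec_1)&&\text{on }\omega_T,\label{Pf}\\
&(U,\Wc,\varphi)=0&&\text{for }t<0.
\end{align}
\end{subequations}
Here $[\p_1\hat q]=\p_1\hat q-\hat\Hc\cdot\p_1\hat\Hc+\hat\Ec\cdot\p_1\hat\Ec$, and $\hat{\mathcal C}$ is a matrix with $\|\hat{\mathcal C}\|_{W^{1,\infty}}\le C(\kappa)$. In \cite{CDS}, equation \eqref{Pa} is finally rewritten for $\Uc$. Its source $\mathcal F$ is then $F$ times a matrix which lies in $W^{2,\infty}$ together with its inverse, so the norms of $F$ and $\mathcal F$ are equivalent.

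\subsection{Constraints}
As in \cite{CDS}, solutions of \eqref{P} are understood to satisfy the linearized constraints
\begin{equation}\label{conP}
\dv h=0\ \text{ in }Q_T^+,\qquad
h_1=\hat H_2\p_2\varphi+\hat H_3\p_3\varphi-\varphi\,\p_1\hat h_1\ \text{ on }\omega_T .
\end{equation}
Their vacuum counterparts are automatic:
\begin{equation}\label{conV}
\dv\hg=\dv\eg=0\ \text{ in }Q_T^-,\qquad
\hg_1=\p_2(\varphi\hat\Hc_2)+\p_3(\varphi\hat\Hc_3)\ \text{ on }\omega_T .
\end{equation}
Indeed, take the divergence of \eqref{Pb}, insert \eqref{Pe} and \eqref{Pf} in the trace of $\ep\p_t\hg_1+\p_2\Es_3-\p_3\Es_2=0$, and integrate in time.

We write $f\equiv g$ on $\omega_T$ if $f-g=c\varphi$ for a coefficient $c\in W^{2,\infty}(\omega_T)$ determined by the basic state. Then
\begin{equation}\label{bc}
\begin{aligned}
u_1&\equiv\p_t\varphi+\hat v_2\p_2\varphi+\hat v_3\p_3\varphi,\qquad&
q&\equiv\hat\Hc\cdot\Hc-\hat\Ec\cdot\Ec,\\
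h_1&\equiv\hat H_2\p_2\varphi+\hat H_3\p_3\varphi,&
\Es_2&\equiv\ep\hat\Hc_3\p_t\varphi-\hat\Ec_1\p_2\varphi,\\
\hg_1&\equiv\hat\Hc_2\p_2\varphi+\hat\Hc_3\p_3\varphi,&
\Es_3&\equiv-\ep\hat\Hc_2\p_t\varphi-\hat\Ec_1\p_3\varphi .
\end{aligned}
\end{equation}
In fact, by \eqref{basic2}, the six omitted coefficients are the negatives of $\p_1\hat u_1$, $\p_1\hat h_1$, $\p_1\hat\hg_1$, $[\p_1\hat q]$, $\p_1\hat\Es_2$, $\p_1\hat\Es_3$. Since $\p_1\nabla_{t,x'}\hat\Psi=0$ on $\omega_T$, they are bounded in $W^{1,\infty}$ in terms of $\kappa$, and in $W^{2,\infty}$ in terms of $\kappa$ and $\kappa'$.

\section{Function spaces}\label{fs}

Let $\sigma$ be smooth and nondecreasing on $[0,\infty)$, with $\sigma(x_1)=x_1$ near $0$ and $\sigma=1$ for large $x_1$. The conormal derivatives are $Z_1=\sigma(|x_1|)\p_1$ and $Z_\ell=\p_\ell$ for $\ell=0,2,3$. We write $Zg=(Z_0g,\dots,Z_3g)$, and $\p g$ for the full space-time gradient of $g$ on its domain. For $\gamma\ge1$,
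\[
\|g\|^2_{H^1_{\tan,\gamma}}=\gamma^2\|g\|_{L^2}^2+\|Zg\|^2_{L^2},\qquad
\|g\|^2_{H^1_\gamma}=\gamma^2\|g\|_{L^2}^2+\|\p g\|^2_{L^2}.
\]
The space $H^{1/2}_\gamma(\R^3)$ is defined by the Fourier multiplier $(\gamma^2+|\xi|^2)^{1/4}$, and $H^{1/2}_\gamma(\omega_T)$ by restriction. We use the standard trace theorem
\begin{equation}\label{trace}
\|g|_{\omega_T}\|_{H^{1/2}_\gamma(\omega_T)}\le C\|g\|_{H^1_\gamma(Q_T^+)},
\qquad C\text{ independent of }\gamma .
\end{equation}

Set $g_\gamma=e^{-\gamma t}g$, and let $\|g\|$ be the $L^2$ norm of $g_\gamma$ over the domain of $g$. Suppose that $g$ vanishes for $t<0$. Integrating $e^{-2\gamma t}\p_t(g^2)$ and $e^{-2\gamma t}\p_1(g^2)$, we find
\begin{equation}\label{poinc}
\gamma\|g\|\le\|\p_tg\|,\qquad
\gamma\|g|_{\omega_T}\|^2\le2\gamma\|g\|\,\|\p_1g\|\le\|\p g\|^2 .
\end{equation}
Hence $\|g_\gamma\|_{H^1_{\tan,\gamma}}$ is equivalent to $\|Zg\|$, and $\|g_\gamma\|_{H^1_\gamma}$ to $\|\p g\|$, with absolute constants. Multiplication by a $W^{1,\infty}$ function is bounded in these norms, uniformly in $\gamma$.

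\section{The main result}\label{res}

On $\omega_T$ define
\[
\hat\mu=\hat\Ec_1+\ep(\hat v_2\hat\Hc_3-\hat v_3\hat\Hc_2),\qquad
\Delta=\hat H_2\hat\Hc_3-\hat H_3\hat\Hc_2 .
\]
Both magnetic fields are orthogonal to $\hat N$, so $\hat H\times\hat\Hc=\Delta\hat N$. In what follows, constants may depend without mention on the fixed data $\ep,\rho_0,\rho_1,\sigma$ and on the equation of state.

\begin{theorem}\label{main}
Let $T>0$, and let the basic state be as in Section~\ref{lin}. Assume that, for some $\theta,\delta>0$,
\begin{align}
\ep|\hat v|&\le1-\theta\quad\text{on }\omega_T,\label{vel}\\
|\hat H\times\hat\Hc|&\ge\delta\quad\text{on }\omega_T.\label{noncol}
\end{align}
There exist $\mu^*>0$ and $C>0$, depending only on $\kappa,\delta,\theta$, and $\gamma_0\ge1$, depending also on $\kappa'$, with the following property. If $|\hat\mu|\le\mu^*$ on $\omega_T$, $\gamma\ge\gamma_0$, and $F_\gamma\in H^1_{\tan,\gamma}(Q_T^+)$ vanishes for $t<0$, then every solution of \eqref{P}, \eqref{conP} with
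\[
(\Uc_\gamma,\Wc_\gamma,\varphi_\gamma)\in H^1_{\tan,\gamma}(Q_T^+)\times H^1_\gamma(Q_T^-)\times H^1_\gamma(\omega_T)
\]
satisfies
\begin{multline}\label{est}
\gamma\Bigl(\|\Uc_\gamma\|^2_{H^1_{\tan,\gamma}(Q_T^+)}+\|\Wc_\gamma\|^2_{H^1_\gamma(Q_T^-)}
+\|(q_\gamma,u_{1\gamma},h_{1\gamma})|_{\omega_T}\|^2_{H^{1/2}_\gamma(\omega_T)}\Bigr)\\
+\gamma^2\|\varphi_\gamma\|^2_{H^1_\gamma(\omega_T)}
\le\frac C\gamma\|F_\gamma\|^2_{H^1_{\tan,\gamma}(Q_T^+)} .
\end{multline}
\end{theorem}

Under \eqref{noncol} the function $\Delta$ is bounded away from zero, and we may set
\begin{equation}\label{lambda}
\lambda=\frac{\hat\mu}{\ep\Delta},\qquad \nu=\hat v-\lambda\hat H\qquad\text{on }\omega_T .
\end{equation}
We shall prove the following more precise statement.

\begin{theorem}\label{explicit}
The conclusion of Theorem~\ref{main} holds if \eqref{vel} and $|\hat\mu|\le\mu^*$ are replaced by
\begin{equation}\label{cond}
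\ep|\nu|\le1-\theta,\qquad
|\lambda|\bigl(\hat\rho+\hat\rho_p|\hat H|^2\bigr)^{1/2}\le1-\theta\qquad\text{on }\omega_T .
\end{equation}
\end{theorem}

Theorem~\ref{main} follows at once. Since $|\lambda|\le\mu^*|\hat N|/(\ep\delta)$, condition \eqref{vel} implies \eqref{cond}, with $\theta/2$ in place of $\theta$, when $\mu^*$ is small.

\begin{remark}
Theorem~\ref{main} is \cite[Theorem 4.1]{CDS}. The bound $\ep|\hat v|<1$ assumed there is understood uniformly on $\omega_T$, as it must be for the symmetrizer used there to be uniformly positive. We do not need the further bounds on the normal velocity, or the assumption on the traces, made in \cite{CDS}. That paper does not specify what $\gamma_0$ depends on. Appendix~\ref{app} shows that it has to involve more smoothness than \eqref{kappa}; a bound implying \eqref{kappa1} is listed explicitly in \cite{MT}.
\end{remark}

\begin{remark}
Let $c_s=\hat\rho_p^{-1/2}$ and $c_A=|\hat H|\hat\rho^{-1/2}$ be the sound and Alfv\'en speeds. Condition \eqref{cond} says that the frame is slower than light, and that its speed $|\lambda\hat H|$ relative to the plasma is below the cusp speed $c_sc_A(c_s^2+c_A^2)^{-1/2}$. It is sufficient, but we do not claim that it is necessary. The resulting threshold for $\hat\mu$ is proportional to $\ep$, which is fixed here as in \cite{CDS}.
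\end{remark}

\section{Proof of Theorem \ref{explicit}}\label{proof}

Constants $C$ depend on $\kappa,\delta,\theta$, and constants $C'$ may also depend on $\kappa'$. A \emph{Lipschitz} coefficient is one whose $W^{1,\infty}$ norm is at most $C$.

\subsection{The boundary conditions in the moving frame}
The functions $\lambda,\nu$ belong to $W^{2,\infty}(\omega_T)$. Extend $\nu$ to $Q_T^-$ independently of $x_1$. Extend $\lambda$ to $Q_T^+$ by multiplying it by a cutoff in $x_1$, with support so thin that the second inequality in \eqref{cond} holds in $Q_T^+$ with $\theta/2$. In $Q_T^-$ let
\[
w=G^{-1}(\nu-\p_t\hat\Psi\,\e_1).
\]
By \eqref{basic1}, $w=(0,\nu_2,\nu_3)$ on $\omega_T$. The new vacuum unknowns are
\begin{equation}\label{star}
\begin{aligned}
H^*&=G^T(\Hc-\ep\nu\times\Ec)=\Hs-\ep w\times\eg,\\
E^*&=G^T(\Ec+\ep\nu\times\Hc)=\Es+\ep w\times\hg ;
\end{aligned}
\end{equation}
the second expressions follow from $G^T(Gw\times y)=w\times\eta y$. In particular,
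\begin{equation}\label{starbd}
E_2^*=\Es_2+\ep\nu_3\hg_1,\qquad E_3^*=\Es_3-\ep\nu_2\hg_1\qquad\text{on }\omega_T .
\end{equation}
For the basic state, \eqref{basic1} and \eqref{starbd} give $\hat E_2^*=\hat E_3^*=0$ on $\omega_T$, while $\hat E_1^*=\hat\mu-\ep\lambda\Delta=0$. Thus
\begin{equation}\label{HT}
\hat\Ec+\ep\nu\times\hat\Hc=0\qquad\text{on }\omega_T .
\end{equation}

\begin{lemma}\label{lembc}
Let $u^*=u_1-\lambda h_1$. On $\omega_T$,
\[
q\equiv\hat\Hc_2H_2^*+\hat\Hc_3H_3^*,\qquad
E_2^*\equiv\ep\hat\Hc_3u^*,\qquad E_3^*\equiv-\ep\hat\Hc_2u^* .
\]
\end{lemma}

\begin{proof}
By \eqref{bc} and \eqref{HT}, $q\equiv\hat\Hc\cdot(\Hc-\ep\nu\times\Ec)=G^{-1}\hat\Hc\cdot H^*$, and $G^{-1}\hat\Hc=(0,\hat\Hc_2,\hat\Hc_3)$. This is the first relation. Next, let $X=\p_t+\nu_2\p_2+\nu_3\p_3$. By \eqref{bc}, $u^*\equiv X\varphi$. Insert \eqref{bc} in \eqref{starbd}, and use $\hat\Ec_1=\ep(\nu_3\hat\Hc_2-\nu_2\hat\Hc_3)$, which is the first component of \eqref{HT}. This gives $E_2^*\equiv\ep\hat\Hc_3X\varphi$ and $E_3^*\equiv-\ep\hat\Hc_2X\varphi$.
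\end{proof}

Reflect the vacuum unknowns by $x_1\mapsto-x_1$, and define on $Q_T^+$
\[
Y=(\Uc,H^*,E^*),\qquad V=(q,u_1,h_1,H^*,E^*).
\]
The energy flux through $\omega_T$ will turn out to be the quadratic form
\[
\Ac(V)=qu^*-\ep^{-1}(E_2^*H_3^*-E_3^*H_2^*).
\]
As a polynomial in $V$, it equals
\[
u^*\bigl(q-\hat\Hc_2H_2^*-\hat\Hc_3H_3^*\bigr)
-H_3^*\bigl(\ep^{-1}E_2^*-\hat\Hc_3u^*\bigr)
+H_2^*\bigl(\ep^{-1}E_3^*+\hat\Hc_2u^*\bigr).
\]
By Lemma~\ref{lembc}, each bracket is a multiple of $\varphi$. In other words, there are $\alpha_i,\beta_i,c_i$, bounded by $C'$ in $W^{2,\infty}(\omega_T)$, such that
\begin{equation}\label{key}
\Ac(z)=\sum_{i=1}^3(\alpha_i\cdot z)(\beta_i\cdot z)\quad(z\in\R^9),
\qquad \beta_i\cdot V=c_i\varphi\quad\text{on }\omega_T .
\end{equation}

\subsection{The symmetric system}

\begin{lemma}\label{lemsym}
In $Q_T^+$ the vector $Y$ satisfies
\begin{equation}\label{sys}
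LY:=\sum_{j=0}^3A_jZ_jY+A\p_1Y=RY+\Sigma F .
\end{equation}
All the matrices are Lipschitz, $A_j$ and $A$ are symmetric, and $A_0\ge C^{-1}I$. The rows and columns of $A$ other than those of $V$ vanish, and $AY\cdot Y=2\Ac(V)$ as quadratic forms. Moreover,
\begin{equation}\label{normal}
|\p_1V|\le C\bigl(|ZY|+|Y|+|F|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
A $W^{2,\infty}$ function which vanishes on $\omega_T$ is $\sigma$ times a Lipschitz function. By \eqref{basic1}, this applies to the coefficients of $\p_1$ in $\Dc$, $\Bc$ and $\p_t+w\cdot\nabla$. So these operators are combinations of the $Z_j$ with Lipschitz coefficients. Since $Y$ is locally $H^1$ for $x_1>0$, the computations below hold almost everywhere.

\emph{Plasma.} Consider the symmetric bilinear forms
\begin{align*}
\mathfrak a(\bar U,U)&=k\,p(\bar U)p(U)+\hat\rho\,\bar v\cdot v+\bar H\cdot H+\bar SS,\\
\mathfrak c(\bar U,U)&=\hat\rho\bigl(b(\bar U)\cdot v+\bar v\cdot b(U)\bigr).
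\end{align*}
For any test vector $\bar U=(\bar q,\bar v,\bar H,\bar S)$, the definition of $\PP$ gives
\begin{equation}\label{id1}
\bar U\cdot\PP U=\mathfrak a(\bar U,\Dc U)-\bigl(\bar v\cdot\Bc H+\bar H\cdot\Bc v\bigr)
+\bar v\cdot\tn q+\bar q\,\tn\cdot v .
\end{equation}
Since $\hat H\cdot(\tn q-\Bc H)=p(\Bc U)$, and $\tn\cdot H=0$ by \eqref{conP}, it also gives
\begin{multline}\label{id2}
b(\bar U)\cdot\PP_vU+\hat\rho\,\bar v\cdot\PP_HU
=\mathfrak c(\bar U,\Dc U)\\
-\bigl(k\,p(\bar U)p(\Bc U)+\hat\rho\,\bar v\cdot\Bc v+\bar H\cdot\Bc H\bigr)
+\bar H\cdot\tn q+\bar q\,\tn\cdot H .
\end{multline}
Subtract $\lambda$ times \eqref{id2} from \eqref{id1} and multiply by $J$. By \eqref{Pa}, the left side is linear in $F-\hat{\mathcal C}U$. By \eqref{piola}, the right side is
\[
J(\mathfrak a-\lambda\mathfrak c)(\bar U,\Dc U)+J\mathfrak b(\bar U,\Bc U)
+(\bar u-\lambda\bar h)\cdot\nabla q+\bar q\,(\dv u-\lambda\dv h),
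\]
with a symmetric form $\mathfrak b$. Expressing $U,\bar U$ through $\Uc,\bar\Uc$ only adds terms of order zero, with Lipschitz coefficients. We obtain a symmetric system of the form \eqref{sys} for $\Uc$, in which the quadratic form of $A$ is $2qu^*$.

By the Cauchy--Schwarz inequality, $|b(U)|^2\le(1+k|\hat H|^2)(|H|^2+k\,p(U)^2)$. Therefore
\[
|\mathfrak c(U,U)|\le\bigl(\hat\rho+\hat\rho_p|\hat H|^2\bigr)^{1/2}\mathfrak a(U,U),
\]
and the time coefficient is positive: $\mathfrak a-\lambda\mathfrak c\ge\frac\theta2\mathfrak a$.

For \eqref{normal}, read off $\p_1u_1$ from the $\PP_q$ equation, $\p_1q$ from the first component of the $\PP_v$ equation, and $\p_1h_1$ from $\dv h=0$.

\emph{Vacuum.} Insert \eqref{star} in \eqref{Pb} and expand the curl of a cross product. Since $\dv\hg=\dv\eg=0$,
\begin{equation}\label{max}
\begin{aligned}
(\p_t+w\cdot\nabla)\hg+\ep^{-1}\nabla\times E^*&=(\hg\cdot\nabla)w-\hg\dv w,\\
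(\p_t+w\cdot\nabla)\eg-\ep^{-1}\nabla\times H^*&=(\eg\cdot\nabla)w-\eg\dv w .
\end{aligned}
\end{equation}
The map $\Lambda:(\Hc,\Ec)\mapsto(\Hc-\ep\nu\times\Ec,\,\Ec+\ep\nu\times\Hc)$ is symmetric, and $\Lambda\ge\theta I$ by \eqref{cond}. With $\mathbf G=\diag(G,G)$, we have
\[
(\hg,\eg)=M(H^*,E^*),\qquad M=J\,\mathbf G^{-1}\Lambda^{-1}\mathbf G^{-T}.
\]
The matrix $M\in W^{2,\infty}$ is symmetric and uniformly positive. Hence \eqref{max} is a symmetric system for $(H^*,E^*)$, with time coefficient $M$. The coefficient of $\p_1$ in its curl terms has the quadratic form $2\ep^{-1}(E_2^*H_3^*-E_3^*H_2^*)$, and the reflection reverses its sign.

For \eqref{normal}, equations \eqref{max} give the normal derivatives of $H_2^*,H_3^*,E_2^*,E_3^*$, and \eqref{conV} gives those of $\hg_1,\eg_1$. These determine $\p_1H_1^*$ and $\p_1E_1^*$, because the corresponding $2\times2$ principal block of $M$ is uniformly positive.
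\end{proof}

\subsection{The a priori estimate}
Put
\[
\Nc=\|ZY\|+\gamma^{-1}\|ZF\|<\infty .
\]
By \eqref{normal} and \eqref{poinc}, $V$ belongs to $H^1(Q_T^+)$, and $\|\p V\|\le C\Nc$.

The relations for $h_1$ and $\hg_1$ in \eqref{bc} form a linear system for $\p_2\varphi,\p_3\varphi$, with determinant $\Delta$. The relation for $u_1$ then gives $\p_t\varphi$. Hence, with Lipschitz coefficients,
\begin{equation}\label{front}
\p_\ell\varphi=a_\ell\cdot V+a_\ell^0\varphi\qquad\text{on }\omega_T,\quad\ell=0,2,3 .
\end{equation}
By \eqref{poinc}, $\|\p\varphi\|\le C\gamma^{-1/2}\|\p V\|+C\gamma^{-1}\|\p\varphi\|$. For large $\gamma$ we thus have
\begin{equation}\label{Vphi}
\|\p V\|^2+\gamma\|\p\varphi\|^2\le C\Nc^2 .
\end{equation}
Together with \eqref{trace}, this bounds the left side of \eqref{est} by $C\gamma\Nc^2$. It remains to prove
\begin{equation}\label{goal}
\Nc\le C\gamma^{-1}\|ZF\| .
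\end{equation}

We use a weight which vanishes at the final time:
\[
m(t)=\int_t^Te^{-2\gamma s}\,ds,\qquad m'=-e^{-2\gamma t},\qquad 0\le m\le\frac{e^{-2\gamma t}}{2\gamma}.
\]
Let $y\in H^1_{\tan}(Q_T^+)$ vanish for $t<0$, and suppose that its components $y_V$ corresponding to $V$ are in $H^1$. Integrating $2m\,Ly\cdot y$ by parts, we get
\begin{multline*}
\int_{Q_T^+}e^{-2\gamma t}A_0y\cdot y=2\int_{Q_T^+}m\,Ly\cdot y+2\int_{\omega_T}m\,\Ac(y_V)\\
+\int_{Q_T^+}m\Bigl(\sum_jZ_jA_j+\sigma'A_1+\p_1A\Bigr)y\cdot y .
\end{multline*}
Therefore, for large $\gamma$,
\begin{equation}\label{energy}
\|y\|^2\le\frac C{\gamma^2}\|Ly\|^2+C\Bigl|\int_{\omega_T}m\,\Ac(y_V)\Bigr| .
\end{equation}

Since $Y$ has only one derivative, we apply \eqref{energy} to difference quotients. Fix $\ell\in\{0,1,2,3\}$ and $\tau>0$. Let $g^\tau=g(t-\tau,x)$ if $\ell=0$, let $g^\tau=g(t,x+\tau\e_\ell)$ otherwise, and put
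\[
D_\ell g=\frac{g^\tau-g}\tau=\pm\int_0^1(\p_\ell g)^{s\tau}\,ds,
\qquad\text{so that}\quad D_\ell(ag)=aD_\ell g+(D_\ell a)g^\tau .
\]
The shifts preserve vanishing for $t<0$, and $\|g^\tau\|\le\|g\|$. All constants below are independent of $\tau$.

\begin{lemma}\label{lemtr}
Let $f,g\in H^1(Q_T^+)$ vanish for $t<0$, and let $\ell\ne1$. Then
\[
\Bigl|\int_{\omega_T}m\,g\,D_\ell f\Bigr|\le\frac2\gamma\,\|\p g\|\,\|\p f\| .
\]
\end{lemma}

\begin{proof}
By density we may take $f,g$ smooth with bounded support. Then $D_\ell f=\p_\ell\tilde f$, where $\tilde f=\pm\int_0^1f^{s\tau}ds$ satisfies $\|\p\tilde f\|\le\|\p f\|$. Since $m(T)=0$,
\[
\int_{\omega_T}mg\,\p_\ell\tilde f=-\int_{Q_T^+}\p_1\bigl(mg\,\p_\ell\tilde f\bigr)
=\int_{Q_T^+}\bigl(\p_\ell(mg)\,\p_1\tilde f-m\,\p_1g\,\p_\ell\tilde f\bigr).
\]
The bounds for $m$ and $m'$, together with $\|g\|\le\gamma^{-1}\|\p g\|$, give the claim.
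\end{proof}

\emph{Tangential derivatives.} Let $\ell\neq1$ and $y=D_\ell Y$. Then
\[
Ly=D_\ell(LY)-\sum_j(D_\ell A_j)(Z_jY)^\tau-(D_\ell A)(\p_1Y)^\tau .
\]
The last term involves only $\p_1V$. So \eqref{sys} and \eqref{Vphi} give
\begin{equation}\label{comm}
\|Ly\|\le C\bigl(\|ZF\|+\Nc\bigr).
\end{equation}
On $\omega_T$, apply $D_\ell$ to $\beta_i\cdot V=c_i\varphi$ and use \eqref{front}:
\[
\beta_i\cdot D_\ell V=\pm c_i\int_0^1\bigl(a_\ell\cdot V+a_\ell^0\varphi\bigr)^{s\tau}ds
+(D_\ell c_i)\varphi^\tau-(D_\ell\beta_i)\cdot V^\tau .
\]
No derivative of $V$ or $\varphi$ appears on the right, and all coefficients are bounded by $C'$ in $W^{1,\infty}$. Extend the coefficients independently of $x_1$, and replace $\varphi$ by $e^{-x_1}\varphi$. The right side becomes a function $r_i\in H^1(Q_T^+)$ which vanishes for $t<0$, and $\|\p r_i\|\le C'\Nc$ by \eqref{Vphi}. Now \eqref{key} and Lemma~\ref{lemtr} yield
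\begin{equation}\label{bdry}
\Bigl|\int_{\omega_T}m\,\Ac(D_\ell V)\Bigr|
=\Bigl|\sum_{i=1}^3\int_{\omega_T}m\,r_i\alpha_i\cdot D_\ell V\Bigr|\le\frac{C'}\gamma\Nc^2 .
\end{equation}

\emph{The weighted normal derivative.} Let $y=\sigma D_1Y$. The boundary term in \eqref{energy} vanishes. Writing $L=\sum_jB_j\p_j$, with $B_1=\sigma A_1+A$ and $B_j=A_j$ otherwise, we have
\[
Ly=\sigma D_1(LY)-\sum_j\sigma(D_1B_j)(\p_jY)^\tau+\sigma'\bigl(A_1y+AD_1Y\bigr).
\]
Since $\sigma$ is nondecreasing and at most $1$, we have $\sigma|\p_jg|^\tau\le|Z_jg|^\tau$, and hence $\|\sigma D_1g\|\le\|Z_1g\|$. Also $\|AD_1Y\|\le C\|\p_1V\|$. Thus \eqref{comm} holds in this case too.

\emph{Conclusion.} Insert \eqref{comm} and \eqref{bdry} in \eqref{energy}. As $\tau\to0$, $y$ tends weakly to $\pm Z_\ell Y$. Summing over $\ell$, we obtain
\[
\Nc^2\le\frac C{\gamma^2}\|ZF\|^2+\frac{C'}\gamma\Nc^2 .
\]
For $\gamma\ge2C'$ this is \eqref{goal}, with a constant independent of $\kappa'$. Theorems~\ref{explicit} and~\ref{main} are proved.\qed

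\appendix
\section{On the assumptions}\label{app}

We show that neither \eqref{conP} nor some smoothness beyond \eqref{kappa} can be left out. In both examples $\ep=1$, $\hat\varphi=\hat\Psi=0$, and $\hat U$ is constant with $\hat v=0$, $\hat H=\e_2$. We fix $\gamma\ge1$ and $0\ne g\in C_0^\infty((0,T)\times\R^2)$, define $F$ by \eqref{Pa}, and let $n\to\infty$.

\subsection{The constraints}
Take $\hat\Hc=\e_3$, $\hat\Ec=0$ and $h_1=e^{-nx_1}g$, all other unknowns being zero. Then \eqref{P} holds and $F\to0$ in $H^1_{\tan}$, while the trace of $h_1$ is $g$. So \eqref{est} fails without \eqref{conP}.

\subsection{Smoothness}
Let $\zeta=n(t-x_3)$, and let $\chi\in C_0^\infty(\R)$ equal $1$ near $0$. Take
\[
\hat\Hc=(0,n^{-2}\sin\zeta,1),\qquad
\hat\Ec=\nabla\times\Bigl(\frac{x_1^2}{2n}\chi(nx_1)\cos\zeta\;\e_2\Bigr).
\]
These fields are divergence free and satisfy \eqref{basic1}, \eqref{basic2}. We have $\delta=1$, $\hat\mu=0$, $\hat\Ec=0$ on $\omega_T$, and $\kappa$ is bounded independently of $n$.

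Put $\varphi=g$. Let $\Wc$ be the smooth solution of the Maxwell equations in $x_1<0$, $t\in\R$, which vanishes in the past and has the boundary values \eqref{Pe}, \eqref{Pf}. It is given by the Laplace--Fourier transform. The components $\Hc_2,\Hc_3$ solve the wave equation. By Amp\`ere's law and \eqref{conV}, their Neumann data are
\[
\p_1\Hc_2=(\p_2^2-\p_t^2)(g\hat\Hc_2)+\p_2\p_3g,\qquad
\p_1\Hc_3=\p_2\p_3(g\hat\Hc_2)+(\p_3^2-\p_t^2)g .
\]
The first is $O(n^s)$ in $H^s$ for $s=0,1,2$, and the second is bounded in $H^1$. The Neumann-to-Dirichlet map has the symbol $((\gamma+i\xi_0)^2+|\xi'|^2)^{-1/2}$. It gains half a derivative, because $|(\gamma+i\xi_0)^2+|\xi'|^2|\ge\gamma(\gamma^2+|\xi|^2)^{1/2}$. Hence the value $\hat\Hc_2\Hc_2+\Hc_3$ prescribed for $q$ by \eqref{Pd} is bounded in $H^{3/2}(\omega_T)$. Extend it to a function $q$ bounded in $H^2(Q_T^+)$ and vanishing for $t<0$, and set
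\[
u=e^{-x_1}(\p_tg,0,0),\qquad h=e^{-x_1}(\p_2g,g,0),\qquad S=0 .
\]
Then \eqref{P} and \eqref{conP} hold, with $F$ bounded in $H^1(Q_T^+)$.

On the other hand, let $\phi=g\,\chi(\sqrt n\,x_1)\sin\zeta$. Green's formula gives
\[
\int_{\omega_T}\phi\,\p_1\Hc_2=\int_{Q_T^-}\Hc_2\,\Box\phi .
\]
The left side tends to $\frac12\int g^2>0$. Since $\Box\sin\zeta=0$, we have $\Box\phi=n(f_1\sin\zeta+f_2\cos\zeta)$, where $f_j$ and $\p_tf_j$ are $O(1)$ and supported in a set of measure $O(n^{-1/2})$. An integration by parts in $t$ bounds the right side by a constant times $n^{-1/4}\|\Hc_2\|_{H^1(Q_T^-)}$. Thus $\|\Wc\|_{H^1(Q_T^-)}\to\infty$, and \eqref{est} cannot hold with both $C$ and $\gamma_0$ independent of $n$.

\end{document}
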